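\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\area}{area}

\title{Virtually Achiral Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the question of which closed oriented $3$-manifolds have a finite cover with an orientation-reversing homeomorphism. Such a manifold must be commensurable with its mirror image, and for Sol manifolds this is not enough. We prove that it is enough for all other closed $3$-manifolds, with the possible exception of those glued entirely from cusped arithmetic hyperbolic pieces. When the fundamental group is infinite, we also find a non-orientable manifold in the commensurability class. For arithmetic hyperbolic manifolds and for graph manifolds we turn the result into explicit criteria, and we work out some examples.
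\end{abstract}
\maketitle

\section*{Introduction}

In \cite{TWW}, Tian, Wang and Wang studied orientation reversal up to finite covers. They call a closed orientable manifold achiral if it has an orientation-reversing homeomorphism. They asked how many commensurability classes contain an achiral manifold, and how many of these contain a non-orientable one. For Sol $3$-manifolds they found that the answers depend on the arithmetic of real quadratic fields. The achiral classes have density zero, and only a part of them contain a non-orientable manifold. In the opposite direction, Sun and Wang \cite{SunWang} proved that a prime $3$-manifold has a finite cover which is not achiral, unless it is covered by the sphere or by a product.

Our aim is to determine the achiral classes outside Sol geometry. For an oriented manifold $M$, let $\bar M$ be the same manifold with the opposite orientation. Two closed connected oriented manifolds are called \emph{commensurable} if they have finite covers that are homeomorphic by an orientation-preserving map.

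\begin{defn}
Let $M$ be a closed connected oriented $3$-manifold. We consider three conditions.
\begin{enumerate}
\item[(C)] $M$ is commensurable with $\bar M$.
\item[(A)] $M$ is \emph{virtually achiral}, that is, some finite cover of $M$ is achiral.
\item[(N)] Some finite cover of $M$ also covers a non-orientable manifold.
\end{enumerate}
We say that $M$ is \emph{arithmetically glued} if some finite cover of it is irreducible and has a non-trivial JSJ decomposition all of whose pieces are arithmetic hyperbolic manifolds.
\end{defn}

It is elementary that (N) implies (A) and that (A) implies (C). Condition (C) only provides an orientation-reversing homeomorphism between two different covers, and the problem is to make the two covers equal. This cannot always be done. If $M$ is a torus bundle with hyperbolic monodromy $u\in\SL_2(\ZZ)$, then $u-u^{-1}$ commutes with $u$ and has negative determinant, so it defines a covering $\bar M\to M$. Hence every Sol manifold satisfies (C), although by \cite{TWW} most classes fail (A).

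\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented $3$-manifold which is neither a Sol manifold nor arithmetically glued. Then \textup{(C)} and \textup{(A)} are equivalent. If $\pi_1(M)$ is infinite, they are also equivalent to \textup{(N)}.
\end{thm}

We do not know whether the theorem holds for arithmetically glued manifolds. Closed arithmetic hyperbolic manifolds are covered by it. For them, (A) holds exactly when the invariant trace field and the ramification of the invariant quaternion algebra are stable under complex conjugation (Theorem~\ref{thm:hyp}). For graph manifolds, (A) is decided by finitely many linear programs (Theorem~\ref{thm:graph}).

For a non-arithmetic hyperbolic manifold, (A) can be read off from the minimal orbifold; compare the remark in the introduction of \cite{SunWang}. In the other cases there is no minimal object in the class. For arithmetic manifolds we replace vertices of Bruhat--Tits trees by edges. The resulting groups are familiar from Borel's description of maximal arithmetic groups \cite{Borel}, and edges play a similar part in Elkies's theorem on elliptic curves isogenous to their conjugates \cite{Elkies}.

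Most of the work concerns non-geometric manifolds. Covering invariants built from Euler characteristics, Euler numbers and intersection numbers of fibres go back to Wang--Wu \cite{WW} and Neumann \cite{Neumann}. Behrstock and Neumann \cite{BN} used covers with prescribed cusps to compare certain manifolds with hyperbolic pieces. The difficulty here is that a commensuration may stretch the fibres of the Seifert pieces by uncontrolled factors. We attach a Markov chain to the commensurations and use its stationary measure to rescale the fibres. After that, $M$ and $\bar M$ have covers with the same local structure, which can be cut open and glued to each other symmetrically. To show that the result is still commensurable with $M$, we use a weighted counting argument in the tradition of Leighton's theorem \cite{Leighton}, of the kind developed for graphs of groups by Shepherd and Woodhouse \cite{SW}.

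Sec.~\ref{sec:first} treats connected sums and Seifert manifolds. Hyperbolic manifolds are the subject of Sec.~\ref{sec:hyp}, and non-geometric manifolds that of Sec.~\ref{sec:nongeom}, which completes the proof of Theorem~\ref{thm:main}. The criterion for graph manifolds and the examples are in Sec.~\ref{sec:criteria}.

\section{Commensurability and Orientation}
\label{sec:first}

We use the geometrisation theorem and its standard consequences freely, with \cite{AFW} as a general reference. Covers are finite, and they are connected unless we say otherwise.

\subsection{First Reductions}

Suppose that a cover $N$ of $M$ covers a non-orientable manifold. Then $N$ covers its orientation double cover $M_0$, which is achiral. Choose a characteristic subgroup of finite index in $\pi_1(M_0)$ contained in $\pi_1(N)$. The corresponding cover is achiral and covers $M$. So (N) implies (A), and it is clear that (A) implies (C).

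None of the three conditions changes when $M$ is replaced by a cover. We may therefore assume that $\pi_1(M)$ is torsion-free, so that
\begin{equation}\label{eq:prime}
M=Y_1\#\cdots\#Y_r\#\,s(S^1\times S^2)
\end{equation}
with each $Y_i$ aspherical. If $r=s=0$, then $M=S^3$ is achiral. In the remaining cases we must show that (C) implies (N).

Suppose that $M$ is Seifert fibred with infinite fundamental group. If its Euler number is not zero, then (C) fails, because the sign of this number is preserved by oriented coverings and changes with the orientation \cite{NR}. Otherwise $M$ is covered by a product $\Sigma\times S^1$. A reflection of $\Sigma$ times a half-turn of $S^1$ is a free orientation-reversing involution, so (N) holds.

\subsection{Connected Sums}

\begin{prop}
If $r+s\ge2$ in \eqref{eq:prime}, then \textup{(C)} implies \textup{(N)}.
\end{prop}

\begin{proof}
Write $\chi$ for the Euler characteristic $1-r-s$ of the group $\pi_1(M)$. It is non-zero and multiplicative in covers. An oriented manifold of the form \eqref{eq:prime} is determined by this number and by its oriented aspherical summands. After passing to a cover we may assume that $s\ge1$.

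The aspherical summands of a $d$-fold cover of $M$ are the components of a $d$-fold cover of $\bigsqcup Y_i$. Conversely, every $d$-fold cover of $\bigsqcup Y_i$, connected over each $Y_i$ or not, arises in this way: let a free generator of $\pi_1(M)$ act as a $d$-cycle.

Let $N$ cover both $M$ and $\bar M$. The two degrees are equal, say to $d$, since $\chi\ne0$. Put
\[
M_0=Y_1\#\cdots\#Y_r\#\bar Y_1\#\cdots\#\bar Y_r\#\,(2s-1)(S^1\times S^2).
\]
This is the orientation double cover of the manifold obtained from $M$ by replacing one $S^1\times S^2$ with the non-orientable $S^2$-bundle over $S^1$. Its group has Euler characteristic $2\chi$. Let $N_2$ have two copies of each aspherical summand of $N$, and Euler characteristic $2d\chi$. Then $N_2$ covers $M$ with degree $2d$. It also covers $M_0$ with degree $d$, the first copies lying over the $Y_i$ and the second over the $\bar Y_i$.
\end{proof}

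Apart from Sol manifolds, this leaves the hyperbolic manifolds and the irreducible non-geometric ones.

\section{Hyperbolic Manifolds}
\label{sec:hyp}

Let $M=\pi\backslash\HH^3$ be closed. By Mostow rigidity, (C) holds if and only if the commensurator of $\pi$ in $\Isom(\HH^3)$ contains an orientation-reversing element. We first look for a lattice commensurable with $\pi$ that contains such an element. If $\pi$ is not arithmetic, the commensurator is itself a lattice \cite{Margulis}, and there is nothing to do.

\subsection{Orders Stable under Conjugation}

Let $\pi$ be arithmetic, with invariant trace field $k\subset\CC$ and invariant quaternion algebra $B\subset \mathrm{M}_2(\CC)$. Both depend only on the commensurability class of the subgroup $\pi$. The field $k$ has exactly one complex place, and $B$ is ramified at all real places. For any order in $B$, the elements of norm one give a lattice commensurable with $\pi$. See \cite{MR} for these facts.

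An orientation-reversing isometry acts on $\SL_2(\CC)$ by $\theta(x)=a\bar xa^{-1}$ for some matrix $a$. If it commensurates $\pi$, then $\theta$ preserves $B$ and induces complex conjugation on $k$. Hence
\begin{equation}\label{eq:ram}
k=\bar k,\quad\text{and the set of primes ramified in $B$ is stable under conjugation.}
\end{equation}

Assume conversely that \eqref{eq:ram} holds. Quaternion algebras are classified by their ramification, so $B$ has a ring automorphism $\theta$ inducing complex conjugation on $k$. Extend it conjugate-linearly to $B\otimes_k\CC=\mathrm{M}_2(\CC)$. By the Skolem--Noether theorem it is induced by an orientation-reversing isometry $g$.

Take a maximal order $\cO$. The orders $\cO$ and $\theta(\cO)$ differ at finitely many primes, and $B$ splits at these. Let $S$ be a finite conjugation-stable set of primes which split $B$ and include them. For each $\fp\in S$, choose an edge of the tree of $\SL_2(k_\fp)$ issuing from the vertex $\cO_\fp$. Let $\cE\subset\cO$ be the order which agrees with $\cO$ outside $S$, and which at $\fp\in S$ is the intersection of the two maximal orders of that edge.

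Then $\theta(\cE)$ agrees with $\cE$ outside $S$, and at $\fp\in S$ it is the order of another edge. The group $\SL_2(k_\fp)$ is transitive on edges. By strong approximation there is therefore an element $b\in B$ of norm one with $b\,\theta(\cE)b^{-1}=\cE$. So the orientation-reversing isometry $bg$ normalises the lattice defined by $\cE$. The normaliser of a lattice is a lattice, and we have found the group we wanted.

\subsection{Removing Torsion}

\begin{lemma}
Let $\Delta\subset\Isom(\HH^3)$ be a cocompact lattice containing an orientation-reversing element. Then some torsion-free subgroup of finite index contains one too.
\end{lemma}

\begin{proof}
The orientation-reversing elements of $\Delta$ are Zariski dense in their component of $\Isom(\HH^3)$, and the torsion of $\Delta$ has bounded order. So one of them, say $\gamma$, has infinite order. Abelian subgroups of $\Delta$ are separable \cite{Hamilton}. Applying this to all $\langle\gamma^n\rangle$, we see that the closure $Z$ of $\langle\gamma\rangle$ in the profinite completion $\hat\Delta$ is isomorphic to $\hat\ZZ$, which is torsion-free.

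The non-trivial torsion elements of $\Delta$ form finitely many conjugacy classes. Their conjugates in $\hat\Delta$ thus form a compact set, and it is disjoint from $Z$. It is then disjoint from $ZU$ for some open normal subgroup $U$. Take $\Delta\cap ZU$.
\end{proof}

Putting the two subsections together gives the following.

\begin{thm}\label{thm:hyp}
For a closed hyperbolic $3$-manifold, conditions \textup{(C)}, \textup{(A)} and \textup{(N)} are equivalent. If it is arithmetic, they hold if and only if \eqref{eq:ram} holds.
\end{thm}

\begin{cor}
Fix a non-real number field $k\subset\CC$ with one complex place. Consider the quaternion division algebras over $k$ that are ramified at all real places and whose discriminant has norm at most $x$. The proportion of them which define achiral classes is $O(x^{-1/2})$.
\end{cor}

\begin{proof}
The discriminants are the non-trivial square-free ideals whose number of prime factors has a prescribed parity, possibly together with the unit ideal. There are $\gg x$ of them. We may assume that $k=\bar k$. A conjugation-stable square-free ideal is the product of an ideal of $k\cap\RR$ and a divisor of the relative different, so there are $O(x^{1/2})$ of these.
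\end{proof}

\section{Non-geometric Manifolds}
\label{sec:nongeom}

Call a closed oriented irreducible $3$-manifold \emph{good} if its JSJ decomposition is non-trivial and each piece is either hyperbolic or a product $\Sigma\times S^1$, with $\Sigma$ orientable of positive genus. Every irreducible non-geometric manifold has a good cover \cite{KL}. A cover of a good manifold is good, and its JSJ decomposition is the lifted one. Throughout this section $M$ is good and has a Seifert piece or a non-arithmetic hyperbolic piece.

For a Seifert piece $a=\Sigma_a\times S^1$, put $\chi_a=-\chi(\Sigma_a)>0$ and write $\pm\varphi_a$ for the class of the fibre. A cover $u$ of $a$ has a base degree $d_u=\chi_u/\chi_a$ and a fibre degree $n_u$. Its total degree is $d_un_u$.

\subsection{The Action of the Commensurator}
\label{sec:action}

Let $\pi=\pi_1(M)$, and let $\cT$ be the Bass--Serre tree of the JSJ decomposition. Each edge $e$ has a plane $V_e=\pi_e\otimes\QQ$, where $\pi_e\cong\ZZ^2$ is its stabiliser. Each Seifert vertex $v$ has a fibre line $F_v$, which lies in $V_e$ for all edges $e$ at $v$. Each hyperbolic vertex $v$ has a copy $\HH^3_v$ of hyperbolic space, whose cusps are the edges at $v$. A \emph{side} is a pair $(v,e)$ with $e$ an edge at $v$. It determines the boundary orientation of $V_e$, and the two sides of $e$ give opposite orientations.

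Let $G$ be the abstract commensurator of $\pi$. Its elements are isomorphisms between subgroups of finite index, two being identified when they agree on a subgroup of finite index. By Waldhausen's theorem and the uniqueness of the JSJ decomposition, each is induced by a homeomorphism between covers that preserves the decompositions. Hence $G$ acts on $\cT$, extending the action of $\pi$, and acts compatibly on the spaces $V_e$ and $F_v$. By Mostow--Prasad rigidity it also acts on the spaces $\HH^3_v$ by isometries. Let $\varepsilon:G\to\{\pm1\}$ be the orientation character. Condition (C) says that $\varepsilon$ is non-trivial.

We call a Seifert vertex \emph{anchored} if it has a hyperbolic neighbour.

\begin{lemma}\label{lemma:rigid}
\begin{enumerate}
\item The stabiliser in $G$ of an anchored vertex $w$ acts on $F_w$ by $\pm1$.
\item The stabiliser of a hyperbolic vertex $v$ has discrete image in $\Isom(\HH^3_v)$.
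\item If $e$ has a hyperbolic end, its stabiliser acts on $V_e$ through a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the piece under $w$. Consider
\[
z_w=\frac1{\chi_a}\Bigl(\sum_T\frac{\area(T)}{|\varphi_a|_T^2}\Bigr)\varphi_a\in F_w\otimes\RR .
\]
Here $T$ runs over the boundary tori of $a$ that face a hyperbolic piece, each with any flat metric in the conformal class of the cusp. In a cover, areas add up to $d_un_u$ times the original area, $\varphi_a$ is multiplied by $n_u$, and $\chi_a$ by $d_u$. So the non-zero vector $\pm z_w$ does not change, and $g(z_w)=\pm z_{gw}$ for all $g\in G$. This proves (1).

Let $A_v$ be the image in (2). It contains and commensurates the lattice $\pi_v$. If $\pi_v$ is non-arithmetic, then $A_v$ is discrete by \cite{Margulis}. Suppose next that the stabiliser of some side $(v,e)$ preserves area in $V_e$. Then it preserves each horoball at $e$. The $A_v$-orbit of such a horoball has at most one member at each cusp, so it consists of finitely many $\pi_v$-orbits and is locally finite. Hence the closure of $A_v$ does not contain $\Isom^+(\HH^3_v)$. As $\pi_v$ is Zariski dense, $A_v$ is discrete.

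The hypothesis on $(v,e)$ holds if the other end $w$ of $e$ is a Seifert vertex, by (1), because the action on $V_e$ is conformal. It also holds if $w$ is hyperbolic and $A_w$ is discrete. So (2) follows by induction on the distance to a Seifert or non-arithmetic vertex. Part (3) follows from (2).
\end{proof}

By the lemma we can choose the following data $G$-invariantly:
\begin{itemize}
\item for each anchored vertex $v$, a pair $\pm f_v$ of non-zero vectors in $F_v$;
\item for each edge $e$ from a Seifert vertex $v$ to a hyperbolic vertex, a pair $\pm s_e$ in $V_e\setminus F_v$;
\item for each edge $e$ with two hyperbolic ends, a lattice $L_e\subset V_e$ and a finite non-empty set $U_e\subset L_e\setminus\{0\}$.
\end{itemize}

It is convenient to treat both orientations at once. Put $\hat M=M\sqcup\bar M$, and call the map exchanging the two copies the \emph{mirror involution}. Let $G$ act on the forest $\hat\cT=\cT\times\{\pm1\}$ by $g(y,\eta)=(gy,\varepsilon(g)\eta)$. The second tree carries the same data as the first, but the orientations attached to its sides are reversed. Then $\pi\backslash\hat\cT$ is the dual graph of $\hat M$, and all of $G$ preserves the orientations attached to sides.

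\subsection{Balancing the Fibres}
\label{sec:balance}

There need not be a $G$-invariant choice of $\pm f_v$ at the remaining Seifert vertices. We will make a choice whose numerical consequences are invariant.

Let $\cV$ be the finite set of Seifert pieces of $\hat M$ equipped with an orientation of the fibre. It has two involutions, fibre reversal and the mirror involution. Two elements of $\cV$ have the same \emph{type} if they have lifts to $\hat\cT$, with oriented fibre, in the same $G$-orbit. Both involutions permute the types.

Let $a\in\cV$, and let $T$ be a boundary torus of $a$ facing a Seifert piece. Orient the fibre of that piece so that we get $b(T)\in\cV$ with positive intersection number $I_T=\varphi_a\cdot\varphi_{b(T)}$ on $\partial a$. Define a symmetric matrix by
\begin{equation}\label{eq:K}
K(a,b)=\sum_{T\subset\partial a,\ b(T)=b}\frac1{\chi_a\chi_bI_T}.
\end{equation}

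Every boundary torus $T$ of $a$ carries a rational line transverse to the fibre, namely the fibre line of its neighbour or the line $\QQ s_e$. Choose a section of $a\to\Sigma_a$, with boundary curves $c_T$ oriented so that $\varphi_a\cdot c_T=1$. Write the transverse line as $\QQ(c_T+r_T\varphi_a)$. The \emph{Euler number} $e_a=\sum_Tr_T$ depends neither on the section nor on the orientation of the fibre. It changes sign under the mirror involution, and in a cover it becomes $e_u=e_ad_u/n_u$ \cite{NR,Neumann}. Let $E$ be the diagonal matrix with entries $E(a)=e_a/\chi_a^2$.

\begin{prop}\label{prop:balance}
There are positive rational numbers $\nu_a$, $a\in\cV$, invariant under both involutions, with the following properties.
\begin{enumerate}
\item For each type $B$, the number $\sum_{b\in B}K(a,b)\nu_b$ depends only on the type of $a$. So does $E(a)\nu_a$.
\item If $a$ lies under an anchored vertex $v$, then $(\chi_a/\nu_a)\varphi_a=\pm f_v$.
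\end{enumerate}
\end{prop}

\begin{proof}
An element $g\in G$ gives a cover $N$ of $M$ and two orientation-preserving coverings $p,q:\hat N\to\hat M$, which commute with the mirror involutions. The data chosen in Sec.~\ref{sec:action} have the same pull-back under $p$ and $q$. So we have a set $\cV_N$ and matrices $K_N$, $E_N$ which are the same for both.

Let $P_p$ be the $\cV_N\times\cV$ matrix with entry $1$ at each $(u,p(u))$. Let $R_p$ be the $\cV\times\cV_N$ matrix with entry $d_un_u/\deg p$ at each $(p(u),u)$. All other entries are zero. Both matrices are stochastic, and $R_pP_p$ is the identity. We claim that
\begin{equation}\label{eq:cover}
K_NR_p^{t}=\frac{P_pK}{\deg p},\qquad E_NR_p^{t}=\frac{P_pE}{\deg p}.
\end{equation}
The second identity follows from $e_u=e_ad_u/n_u$. For the first, let $u$ lie over $a$. Let $\tilde T\subset\partial u$ cover $T\subset\partial a$ with degree $D$, and put $w=b(\tilde T)$ and $b=b(T)$. Then $I_{\tilde T}=n_un_wI_T/D$. So $\tilde T$ contributes
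\[
\frac{D}{\chi_u\chi_wn_un_wI_T}\cdot\frac{d_wn_w}{\deg p}
=\frac{D}{d_un_u}\cdot\frac1{\chi_a\chi_bI_T\deg p}
\]
to the entry $(u,b)$ on the left. The degrees $D$ over a given $T$ add up to $d_un_u$, which proves the claim.

Put $U_g=R_pP_q$ and $U'_g=R_qP_p$. Computing $R_qK_NR_p^t$ from \eqref{eq:cover}, and again from the transpose of \eqref{eq:cover} for $q$, we find
\[
U'_gK=\lambda KU_g^t,\qquad \lambda=\deg p/\deg q,
\]
and likewise for $E$. In fact $\lambda=1$. If there is a hyperbolic piece, this follows by comparing volumes. If there is none, then every row of $K$ has positive sum. We have $(U'_g)^nK=\lambda^n(U_g^nK)^t$. Since $U_g$ and $U_g'$ are stochastic, the sums of the entries of $(U'_g)^nK$ and of $U_g^nK$ stay between two positive constants. So again $\lambda=1$.

The entry $U_g(a,b)$ is positive exactly when $g$ carries a lift of $a$ to a lift of $b$, and then $U'_g(b,a)$ is positive too, and conversely. Choose finitely many $g$ so that every pair of the same type occurs. Let $W$ be the average of all the corresponding $U_g$ and $U'_g$. It is a rational stochastic matrix which commutes with both involutions. Its entry $W(a,b)$ is positive exactly when $a$ and $b$ have the same type. The identity above and its transpose give
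\begin{equation}\label{eq:W}
WK=KW^t,\qquad WE=EW^t.
\end{equation}

By the Perron--Frobenius theorem, each type $B$ supports a positive rational row vector $\nu_B$ with $\nu_BW=\nu_B$, unique up to scale. By \eqref{eq:W}, the column vectors $K\nu_B^t$ and $E\nu_B^t$ are fixed by $W$. Such vectors are constant on each type. Thus $\nu=\sum_B\nu_B$ satisfies (1), whatever scales we choose.

On a type that is not anchored, we let $\nu_B$ have total mass $1$. On an anchored type, define $\nu_B$ by the formula in (2). We must check that it is stationary. The same formula applied to $\hat N$ gives the vector with entries $d_un_u\nu_{p(u)}$, which is $(\deg p)\nu_BR_p$. As the $\pm f_v$ are $G$-invariant, this vector is also $(\deg q)\nu_BR_q$. Hence $\nu_BR_p=\nu_BR_q$. Multiplying by $P_q$ and by $P_p$ gives $\nu_BU_g=\nu_BU'_g=\nu_B$. With these scales, $\nu$ is invariant under both involutions.
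\end{proof}

\subsection{A Standard Cover}
\label{sec:standard}

Define $\pm f_v=\pm(\chi_a/\nu_a)\varphi_a$ for every Seifert vertex $v$, where $a$ lies under $v$. For an edge $e$ from such a vertex $v$ to a vertex $w$, put $L_e=\ZZ f_v+\ZZ f_w$ if $w$ is a Seifert vertex, and $L_e=\ZZ f_v+\ZZ s_e$ otherwise. Every edge now has a lattice, and the family is $\pi$-invariant.

We need the following theorem of Wise \cite{Wise}. It is the three-dimensional case of the Cusp Covering Conjecture of \cite{BN}.

\begin{thm}\label{thm:wise}
Let $Y$ be a compact orientable $3$-manifold with boundary tori $T_1,\dots,T_n$, whose interior is hyperbolic of finite volume. There are subgroups $H_i\subset\pi_1(T_i)$ of finite index such that, for any subgroups $L_i\subset H_i$ of finite index, $Y$ has a finite cover in which every boundary torus over $T_i$ corresponds to $L_i$.
\end{thm}

Multiply all the $f_v$, $s_e$, $L_e$ and $U_e$ by one sufficiently divisible integer, and divide $\nu$ by it. Then $L_e\subset\pi_e$ for all $e$, and Theorem~\ref{thm:wise} applies to these lattices on every hyperbolic piece.

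\begin{lemma}
There is a cover $M'$ of $M$ whose JSJ tori have the groups $L_e$ as their fundamental groups.
\end{lemma}

\begin{proof}
It is enough to find such a cover of each piece. We can then take copies of these with the same total degree over every piece, glue them, and pass to a component.

Consider a piece $\Sigma\times S^1$ with fibre $\varphi$. The lattice on a boundary torus $T$ is spanned by $m\varphi$ and $\beta_Tc_T+\alpha_T\varphi$, with integers $m,\beta_T\ge1$ and $\alpha_T$. Since $\Sigma$ has positive genus, it has a cover in which every circle over $c_T$ has degree $\beta_T$. Follow this by an $m$-fold cover which has degree one on each boundary circle, and call the result $\Sigma'$. The numbers $\alpha_T$, summed over the boundary circles of $\Sigma'$, add up to a multiple of $m$. So there is a homomorphism $H_1(\Sigma'\times S^1)\to\ZZ/m$ which sends $\varphi$ to $1$ and each circle over $c_T$ to $-\alpha_T$. Its kernel defines the required cover.
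\end{proof}

We now describe the local structure of $\hat M'$. A \emph{frame} is a side $(v,e)$ of $\hat\cT$ together with a vector $u\in L_e$, subject to the following rule, in which $w$ is the other end of $e$.
\begin{itemize}
\item If $v$ is a Seifert vertex, then $u=\pm f_v$.
\item If only $w$ is a Seifert vertex, then $u=\pm f_w$.
\item If both ends are hyperbolic, then $u\in U_e$.
\end{itemize}
A frame $x$ has an \emph{opposite} frame $\bar x$ on the side $(w,e)$, and it has a \emph{colour}. Two frames $x,y$ of the same colour determine an orientation-preserving isomorphism $\iota_{x,y}$ between their lattices. There are two cases.

Suppose that $e$ has a hyperbolic end. Then $\bar x$ has the same vector as $x$. The group $G$ permutes these frames, and the colour of $x$ is its orbit. The map $\iota_{x,y}$ is induced by any $g$ with $gx=y$. It is well defined by Lemma~\ref{lemma:rigid}, since an orientation-preserving linear map of finite order that fixes a non-zero vector of a plane is the identity.

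Suppose that both ends are Seifert vertices. Then the vector $u'=\pm f_w$ of $\bar x$ is chosen so that $(u,u')$ is a positive basis on the side $(v,e)$. The colour of $x$ is the ordered pair of the types of $(v,u)$ and $(w,u')$. The map $\iota_{x,y}$ matches these bases.

In both cases the maps $\iota$ are compatible with composition, and $\iota_{\bar x,\bar y}=\iota_{x,y}$. Moreover $\iota_{x,y}$ carries each frame $x'$ on the side of $x$ to a frame $y'$ of the same colour as $x'$, and it equals $\iota_{x',y'}$. The colour $\bar\jmath$ of $\bar x$ depends only on the colour $j$ of $x$. The mirror involution permutes the colours and respects the maps $\iota$. All of this descends to the boundary tori of the pieces of $\hat M'$.

From now on a Seifert piece $Q$ of $\hat M'$ is taken with an orientation of its fibre, and its frames are those whose vector is the oriented fibre. Its type is that of the piece of $\hat M$ under it, and its \emph{size} is $|Q|=\chi_Q$. The type of a hyperbolic piece $Q$ is the $G$-orbit of a vertex $v$ of $\hat\cT$ over it. Its size is $|Q|=[A:\pi_1(Q)]$, where $A\subset\Isom^+(\HH^3_v)$ is the image of the stabiliser of $v$. A colour determines the type of the pieces on which it occurs.

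\begin{lemma}\label{lemma:density}
There are positive constants $\delta_j$ such that every piece $Q$ of the type belonging to the colour $j$ has exactly $\delta_j|Q|$ frames of colour $j$. For a Seifert piece, $e_Q/|Q|$ depends only on the type.
\end{lemma}

\begin{proof}
Let $Q$ be a Seifert piece over $a\in\cV$. Its fibre degree is $m_a=\chi_a/\nu_a$, so $e_Q/|Q|=E(a)\nu_a$. Over a torus $T\subset\partial a$ with $b(T)=b$ it has $d_Q/(m_bI_T)$ boundary tori. So the number of its frames that face a Seifert piece of type $B$ is $|Q|\sum_{b\in B}K(a,b)\nu_b$. Now apply Proposition~\ref{prop:balance}.

For a colour $j$ facing a hyperbolic piece, the number of frames divided by $|Q|$ is
\[
\frac1{\chi_a}\sum_{T\subset\partial a\text{ of colour }j}\frac1{|\varphi_a\cdot s_T|},
\]
where $s_T$ is the vector $s_e$ on $T$. On a torus of degree $D$ over $T$ in a cover $u$ of $a$, the intersection number is multiplied by $n_u/D$. So the expression does not change in covers. As the colours and the $\pm s_e$ are $G$-invariant, it depends only on the type of $a$.

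Finally let $Q$ be hyperbolic, with group $\Lambda\subset A$. Let $x$ be a frame of colour $j$ on a side $(v,e)$, with stabiliser $A_x$. The lattices at $v$ are $A$-invariant, so every $A$-conjugate of $\Lambda$ meets $A_x$ exactly in $L_e$. Hence the finite group $A_x/L_e$ acts freely on $A/\Lambda$. Its orbits are the frames of $Q$ of colour $j$, so $\delta_j=1/[A_x:L_e]$.
\end{proof}

\subsection{Common Covers}
\label{sec:common}

Let $x$ and $y$ be frames of the same colour on distinct tori of $\hat M'$. Cut along both tori. Using $\iota_{x,y}$, glue the side of $x$ to the side of $\bar y$, and the side of $y$ to the side of $\bar x$. We call this a \emph{switch}. It leaves the pieces, their frames and the maps $\iota$ unchanged. If opposite frames are defined by the new gluing, all the compatibilities listed above continue to hold. A \emph{tiled manifold} is a component of a manifold obtained from $\hat M'$ by finitely many switches.

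Suppose that a manifold $P$ covers two pieces $Q_1$ and $Q_2$ by maps $p_1$ and $p_2$ which are homeomorphisms on each boundary torus. Let $x_1$, $x_2$ be frames of the same colour on their boundaries. A boundary torus of $P$ \emph{realises} $(x_1,x_2)$ if it maps to the sides of $x_1$ and $x_2$, and $p_2p_1^{-1}$ induces $\iota_{x_1,x_2}$ there.

\begin{lemma}\label{lemma:local}
Let $Q_1$ and $Q_2$ be pieces of the same type. There are such a manifold $P$, possibly disconnected and with $p_1$, $p_2$ orientation-preserving, and an integer $t\ge1$, with the following properties. Every boundary torus realises some pair. Each pair of frames of $Q_1$ and $Q_2$ of colour $j$ is realised by exactly $t/\delta_j$ tori.
\end{lemma}

\begin{proof}
Suppose that the pieces are hyperbolic. Using an element of $G$, regard both groups $\Lambda_1$ and $\Lambda_2$ as subgroups of one group $A$. Let $P$ be the fibre product
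\[
A\backslash\bigl(A/\Lambda_1\times A/\Lambda_2\times\HH^3\bigr),
\]
truncated along an $A$-invariant family of horoballs. Its cusp groups are again the lattices $L_e$. Its frames of colour $j$ are the orbits of $A_x/L_e$ on $A/\Lambda_1\times A/\Lambda_2$. This group acts freely on each factor, so each pair of orbits lies under $[A_x:L_e]=1/\delta_j$ orbits in the product. Thus $t=1$.

Suppose that the pieces are Seifert. Their bases have positive genus, so they have covers of any degree which are of degree one on each boundary circle. Pulling back, we get covers $\tilde Q_1$ and $\tilde Q_2$, both of size $|Q_1||Q_2|$. By Lemma~\ref{lemma:density} they have the same number of boundary tori of each colour, and hence the same genus. They also have the same Euler number. A change of section alters the integers $r_T$ arbitrarily, subject to preserving their sum. Hence every colour-preserving bijection of boundary tori is induced by a homeomorphism $\tilde Q_1\to\tilde Q_2$ that preserves orientation, oriented fibres and transverse lines. On the boundary it induces the maps $\iota$.

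Let $t$ be the number of these bijections, and let $P$ have one copy of $\tilde Q_1$ for each. It has $t\delta_j|Q_1||Q_2|$ tori of colour $j$. By symmetry they are shared equally among the $\delta_j^2|Q_1||Q_2|$ pairs.
\end{proof}

\begin{prop}\label{prop:leighton}
Two tiled manifolds $M_1$ and $M_2$ which contain pieces of a common type are commensurable.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:density}, the type of a piece determines which types are adjacent to it. Since $M_1$ and $M_2$ are connected, the same types and colours occur in both. Let $\sigma_B$ be the total size of the pieces of type $B$ in $M_1$. If the colour $j$ belongs to $B$, then $M_1$ has $n(j)=\delta_j\sigma_B$ frames of colour $j$. Passing to opposite frames shows that $n(j)=n(\bar\jmath)$.

Fix a sufficiently divisible integer $c$. For each pair of pieces $Q_1\subset M_1$ and $Q_2\subset M_2$ of the same type $B$, take copies of the manifold $P$ of Lemma~\ref{lemma:local}. We take $c/(t\sigma_B)$ copies in the hyperbolic case. In the Seifert case we take half as many, because the pair with both fibres reversed contributes equally to the same pairs of frames. In the resulting collection, every pair $(x_1,x_2)$ of frames of $M_1$ and $M_2$ of colour $j$ is realised by exactly $c/n(j)$ tori.

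Label each boundary torus of the collection by its side in $M_1$, its side in $M_2$, and the induced isomorphism of lattices. The tori with a given label are those realising one pair $(x_1,x_2)$. The tori with the two opposite sides and the same isomorphism are those realising $(\bar x_1,\bar x_2)$. These two sets have the same cardinality. Match them, and glue by the maps lifted from $M_1$.

The result is a closed oriented manifold, on which the maps $p_1$ form a covering of $M_1$. Across each torus the two maps $p_2$ agree on homology, so they agree after an isotopy in a collar. They then form a covering of $M_2$. Any component is a common cover.
\end{proof}

\subsection{Construction of the Involution}

\begin{thm}\label{thm:nongeom}
Let $M$ be a good manifold with a Seifert piece or a non-arithmetic hyperbolic piece. Then \textup{(C)} implies \textup{(N)}.
\end{thm}

\begin{proof}
Choose $g_0\in G$ with $\varepsilon(g_0)=-1$ and a directed edge $e$ of $\cT$. In $\pi\backslash\cT$, take a path of length at least two which begins with the image of $e$ and ends with the image of $g_0e$. Edge groups have infinite index in vertex groups, so it lifts to a path without backtracking that begins with $e$. The last edge is $ge$ for some $g\in\pi g_0$. Let $v_1,\dots,v_l$ be the interior vertices of this path.

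Edge groups are separable in $\pi$ \cite{Hamilton}. After replacing $M$ by a cover, which changes neither $G$ nor $\cT$, we may assume that the edges of the path lie over distinct tori of $M$. Now construct $M'$. The same edges lie over distinct tori of $M'$. Write $v_i^+$ and $v_i^-$ for the pieces of $M'$ and $\bar M'$ under $v_i$.

Let $x$ be a frame on the side $(v_1,e)$ in the first tree of $\hat\cT$. The element $g$ carries this side to the side $(gv_1,ge)$ in the second tree, so the latter has a frame $y$ of the same colour. The opposite frame $\bar y$ lies on $v_l^-$. Perform the switch at $x$ and $y$, and also its mirror image. The four tori involved are distinct. The mirror involution therefore descends to the new manifold, where it is free and reverses orientation.

In the new manifold $v_1^+$ is glued to $v_l^-$. The latter is still joined to $v_1^-$ along the interior of the path. So the component $M_0$ containing $v_1^+$ is invariant under the involution, and it double covers a non-orientable manifold. By Proposition~\ref{prop:leighton} it is commensurable with $M'$.
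\end{proof}

Together with Sec.~\ref{sec:first} and Theorem~\ref{thm:hyp}, this proves Theorem~\ref{thm:main}.

\begin{rmk}
The assumption on the pieces enters only through Lemma~\ref{lemma:rigid}. When all the pieces are arithmetic hyperbolic, the induction in its proof has no starting point.
\end{rmk}

\section{Explicit Criteria}
\label{sec:criteria}

\subsection{Graph Manifolds}

Let $M$ be good with only Seifert pieces. We now forget the orientations of the fibres. For pieces $a$ and $b$ of $M$, put
\[
K_0(a,b)=\sum_T\frac1{\chi_a\chi_b\,|\varphi_a\cdot\varphi_b|_T},
\]
where $T$ runs over the boundary tori of $a$ that face $b$.

\begin{thm}\label{thm:graph}
The manifold $M$ is virtually achiral if and only if there are a partition of its pieces into blocks, an involution $A\mapsto A^*$ of the set of blocks (possibly trivial), and positive numbers $\nu_a$, such that:
\begin{enumerate}
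\item for all blocks $A$ and $B$, the numbers
\[
\kappa(A,B)=\sum_{b\in B}K_0(a,b)\nu_b,\qquad \epsilon(A)=\frac{e_a\nu_a}{\chi_a^2}
\]
do not depend on $a\in A$;
\item $\kappa(A^*,B^*)=\kappa(A,B)$ and $\epsilon(A^*)=-\epsilon(A)$.
\end{enumerate}
In particular, virtual achirality of $M$ can be decided from its JSJ data.
\end{thm}

\begin{proof}
Suppose that (C) holds. Merge each type with the one obtained by reversing fibres. Each merged type meets both $M$ and $\bar M$, and we let the blocks be its intersections with the set of pieces of $M$. The mirror involution induces $A\mapsto A^*$. Proposition~\ref{prop:balance} gives (1) when we compare two pieces of $M$, and (2) when we compare a piece of $M$ with a piece of $\bar M$.

Conversely, suppose that such data are given. The conditions are linear in $\nu$ with rational coefficients, so we may take $\nu$ rational. Give a piece $a\in A$ the type $A$ in $M$ and the type $A^*$ in $\bar M$, for either orientation of its fibre. Then the conclusion of Proposition~\ref{prop:balance} holds for these types. When there are no hyperbolic pieces, Secs.~\ref{sec:standard} and \ref{sec:common} use only this conclusion and the fact that the two involutions permute the types. So $M'$ and $\bar M'$ are commensurable by Proposition~\ref{prop:leighton}, and Theorem~\ref{thm:nongeom} applies.
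\end{proof}

\subsection{Examples}

\subsubsection{Two pieces}
Let $M$ have two Seifert pieces, with every torus joining one to the other. If the involution is trivial, then $e_1=e_2=0$. If it exchanges the pieces, then the condition on $\kappa$ gives $\nu_1=\nu_2$. Hence $M$ is virtually achiral if and only if
\[
e_1\chi_2^2+e_2\chi_1^2=0.
\]

\subsubsection{A hidden symmetry}
Let $M$ have a central piece with three boundary tori and Euler number $0$. To these attach three pieces whose base is a once-punctured torus, so that the fibres meet once on each torus and the three Euler numbers are $2$, $2$ and $-1$. No permutation of the pieces negates the Euler numbers, so $M$ is not achiral. Put the first two outer pieces in one block, with $\nu=1$. Put the third in another block, with $\nu=2$. Exchanging these two blocks and fixing the central piece satisfies Theorem~\ref{thm:graph}. So a finite cover of $M$ is achiral.

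\subsubsection{Arithmetic manifolds over $\QQ(i)$}
Let $B$ be the quaternion algebra ramified at $(3)$ and $(2+i)$. It fails \eqref{eq:ram}, so no manifold in its class is achiral. Let $B'$ be ramified at $(3)$ and $(7)$. Its class contains a closed non-orientable manifold by Theorem~\ref{thm:hyp}. Nevertheless its commensurator contains no orientation-reversing involution of $\HH^3$. Such an involution would descend $B'$ to $\QQ$, and an algebra coming from $\QQ$ splits at the inert prime $(3)$.

\end{document}
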